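\documentclass[a4paper,12pt]{article}

\usepackage[scale={.75,.78}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\step}[2]{$#1{\to}#2$}

\begin{document}

\title{Four agents suffice to beat\\the partition-based strategy in fence patrolling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of $k$ agents with maximum speeds $v_1, \ldots, v_k$ has to guard a
line segment, leaving no point unvisited for a whole unit of time.
Giving each agent a piece of its own achieves the length
$(v_1 + \dots + v_k)/2$.
Kawamura and Kobayashi proved that this is best possible for $k \le 3$ but
not for $k \ge 6$, and left the cases $k = 4$ and $k = 5$ open.
We settle both by exhibiting four agents that guard a longer segment.
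Hence the simple strategy is optimal for all choices of speeds if and only if
$k \le 3$.
We also show that it can be beaten using any two distinct speeds, however close.
\end{abstract}

\section{Introduction}

In a \emph{patrolling} problem, moving agents must keep returning to every
point of some region. The easiest way to organize them is to cut the region
into pieces and put one agent in charge of each. One would like to know when
this is also the best way.

Czyzowicz, G\k{a}sieniec, Kosowski and Kranakis~\cite{CGKK} asked this for a
line segment, the \emph{fence}, and agents of different speeds. They
conjectured that cutting the fence into pieces is always best.
Kawamura and Kobayashi~\cite{KK} confirmed the conjecture for three agents,
refuted it for six, and asked what happens for four and five.
Later counterexamples~\cite{DGT,KS,HKMPP} win by much larger margins, but with
larger teams, and to our knowledge none with fewer than six agents has been
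found. Here we give one with four agents, the least possible number
(Section~\ref{sec:four}). We also give one for every pair of distinct speeds
(Section~\ref{sec:speeds}).

\paragraph{The model.}
We use the definitions of~\cite{KK}. The fence is an interval $[0,l]$, and
the agents $a_1, \ldots, a_k$ have maximum speeds $v_1, \ldots, v_k > 0$.
A \emph{strategy} consists of functions $a_i \colon [0,\infty) \to [0,l]$ with
$|a_i(s) - a_i(t)| \le v_i |s-t|$ for all $s$ and $t$. In particular, agents
may wait and may pass each other. Agent $a_i$ \emph{visits} $x$ at time $t$
if $a_i(t) = x$. The strategy \emph{patrols} the fence if, for all
$x \in [0,l]$ and $t^* \ge 1$, some agent visits $x$ during $[t^*-1, t^*)$.

\paragraph{Partitioning the fence.}
An agent of speed $v$ that shuttles between the ends of an interval of length
$v/2$ patrols that interval. Placing $k$ such intervals side by side gives
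the \emph{partition-based strategy}, for a fence of length
$(v_1 + \dots + v_k)/2$. We call it \emph{optimal} for the given speeds if no
strategy patrols a longer fence.
Kawamura and Kobayashi~\cite[Theorems 2--4]{KK} prove that it is optimal
\begin{itemize}
\item[(a)] whenever $v_1 = \dots = v_k$, and
\item[(b)] whenever $k \le 3$.
\end{itemize}
We show that the bound in (b) cannot be raised to four
(Theorems~\ref{thm:four} and~\ref{thm:threshold}), and that the single speed
in (a) cannot be replaced by any set of two speeds
(Theorem~\ref{thm:speeds}).

\section{The partition-based strategy is not always optimal for four agents}
\label{sec:four}

Fig.~\ref{fig:four} shows our strategy. Three agents have nearly the same
speed. The fastest, $a_1$, alternates between a long and a short trip from
the right endpoint, and $a_3$ does likewise from the left endpoint. The agent
$a_2$, whose speed lies between theirs, sweeps almost the whole fence. The
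fourth agent is about seventy times slower and stays near the left endpoint.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.33cm,y=1.05cm]
\draw[gray] (0,0) rectangle (8,6.27);
\draw[thick,dashed] (2,0.0094)--(8,0.0376);
\draw[thick,dashed] (8,6.251)--(2,6.2792);
\draw[very thick,gray] (8,2.0886)--(0,2.127)--(8,2.1654);
\draw[very thick,gray] (8,4.143)--(0,4.1814)--(0,4.1826)--(8,4.221);
\draw[ultra thick] (0,0)--(0,0.057)--(6,2.097)--(6,4.2126)--(0,6.2526);
\node at (4.9,1.05) {\small $D_1$};
\node at (4.9,5.25) {\small $D_2$};
\foreach \x in {0,2,6} \node[below] at (\x,0) {\small $\x$};
\node[left] at (0,0) {\small $0$};
\node[left] at (0,2.07) {\small $\tau$};
\node[left] at (0,4.14) {\small $2\tau$};
\node[left] at (0,6.27) {\small $p$};
\end{tikzpicture}
\hspace{8mm}
\begin{tikzpicture}[x=1.35cm,y=1.05cm]
\draw[gray] (0,0) rectangle (6.69,6.27);
\draw[thick] (4.39,0)--(6.69,1.035)--(6.69,1.1193)--(2.14,3.1668)
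  --(6.69,5.2143)--(6.69,5.235)--(4.39,6.27);
\draw[thick,dashed] (0.02,0.0094)--(6.69,3.1443)--(0.02,6.2792);
\draw[very thick,gray] (4.39,0.0198)--(0,2.127)--(2.14,3.1542)
  --(0,4.1814)--(0,4.1826)--(4.39,6.2898);
\draw[ultra thick] (0,0)--(0,0.057)--(0.06,2.097)--(0.06,4.2126)--(0,6.2526);
\node at (6.0,0.4) {\small $A_1$};
\node at (3.4,2.95) {\small $A_2$};
\node at (5.9,4.5) {\small $A_3$};
\node at (6.0,5.88) {\small $A_4$};
\node at (5.9,2.42) {\small $B_1$};
\node at (1.1,5.45) {\small $B_2$};
\node at (0.7,1.45) {\small $C_1$};
\node at (1.3,2.42) {\small $C_2$};
\node at (1.3,3.9) {\small $C_3$};
\node at (3.7,5.6) {\small $C_4$};
\node[below] at (0,0) {\small $0$};
\node[below] at (2.14,0) {\small $214$};
\node[below] at (4.39,0) {\small $439$};
\node[below] at (6.69,0) {\small $669$};
\end{tikzpicture}
\caption{One period of the strategy, with position on the horizontal axis and
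time on the vertical axis: $a_1$ (thin), $a_2$ (dashed), $a_3$ (gray) and
$a_4$ (bold). The left diagram magnifies the part $[0,8]$.}
\label{fig:four}
\end{figure}

The fence has length $669$. Under the partition-based strategy the three fast
agents would patrol a length of about $665.84$, and the slow one about $3.04$.
In our strategy the fast agents patrol only $[6,669]$, of length $663$. In
return they make well-timed visits to $[0,6]$, which let the slow agent
complete the patrolling of a stretch almost twice as long as its usual share.
The gain slightly exceeds the loss.

\begin{theorem}\label{thm:four}
Four agents with maximum speeds
\[
 v_1 = \frac{20700}{45}, \qquad v_2 = \frac{20700}{47}, \qquad
 v_3 = \frac{20700}{48}, \qquad v_4 = \frac{20700}{3400}
\]
can patrol a fence of length $669 > (v_1+v_2+v_3+v_4)/2$.
\end{theorem}

All strategies in this paper are periodic. We define them for all real times,
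and restrict them to $t \ge 0$ at the end. They are verified by the following
observation, in which the times need not be in increasing order.

\begin{lemma}\label{lem:chain}
Let $\tau > 0$, and suppose that the motion of the agents has period $p > 0$.
If a point $x$ is visited at times $t_0, t_1, \ldots, t_n$, where
$t_n = t_0 + p$ and $t_j - t_{j-1} \le \tau$ for $j = 1, \ldots, n$, then $x$
is visited during every interval $[t^*-\tau, t^*)$.
\end{lemma}

\begin{proof}
Extend the sequence to all integers $j$ by $t_{j+n} = t_j + p$. Every $t_j$ is
the time of a visit to $x$, every increment is at most $\tau$, and
$t_j \to \pm\infty$ as $j \to \pm\infty$. So there is a least $j$ with
$t_j \ge t^* - \tau$, and it satisfies $t_j \le t_{j-1} + \tau < t^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The inequality holds because
\[
 v_1+v_2+v_3+v_4 < 460 + 440.5 + 431.25 + 6.1 < 1338 = 2 \cdot 669 .
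\]
To work with integers, we multiply all times by $\tau = 20700$. The four
agents then need time $45$, $47$, $48$ and $3400$, respectively, to travel a
unit distance, and each point must be visited during every interval
$[t^*-\tau, t^*)$.

The strategy has period $p = 62700$ and is defined in Table~\ref{tab:legs}.
Each agent runs through its \emph{legs} in the order listed, at full speed,
and stands still between one leg and the next. The table shows that each leg
starts at the place where the previous leg of that agent ends, and not before
it ends. This also holds for the first leg of the next period, which starts
at time $62700$, $62794$, $62898$ and $63270$ for the respective agents.
Thus the motions are well defined and respect the speed limits.

\begin{table}[t]
\centering\small
\begin{tabular}{cclrr}
\toprule
Agent & Route & Time of the visit to $x$ & Start & End \\
\midrule
$a_1$ & $439 \to 669$ & $A_1(x) = -19755 + 45x$ & $0$     & $10350$ \\
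      & $669 \to 214$ & $A_2(x) = 41298 - 45x$  & $11193$ & $31668$ \\
      & $214 \to 669$ & $A_3(x) = 22038 + 45x$  & $31668$ & $52143$ \\
      & $669 \to 439$ & $A_4(x) = 82455 - 45x$  & $52350$ & $62700$ \\
\midrule
$a_2$ & $2 \to 669$   & $B_1(x) = 47x$          & $94$    & $31443$ \\
      & $669 \to 2$   & $B_2(x) = 62886 - 47x$  & $31443$ & $62792$ \\
\midrule
$a_3$ & $439 \to 0$   & $C_1(x) = 21270 - 48x$  & $198$   & $21270$ \\
      & $0 \to 214$   & $C_2(x) = 21270 + 48x$  & $21270$ & $31542$ \\
      & $214 \to 0$   & $C_3(x) = 41814 - 48x$  & $31542$ & $41814$ \\
      & $0 \to 439$   & $C_4(x) = 41826 + 48x$  & $41826$ & $62898$ \\
\midrule
$a_4$ & $0 \to 6$     & $D_1(x) = 570 + 3400x$   & $570$   & $20970$ \\
      & $6 \to 0$     & $D_2(x) = 62526 - 3400x$ & $42126$ & $62526$ \\
\bottomrule
\end{tabular}
\caption{The legs of the four agents, repeated with period $p = 62700$.}
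\label{tab:legs}
\end{table}

We name each leg after its time function, and use a prime for the same leg
one period later, so that $A_1'(x) = A_1(x) + p$, for example.
Table~\ref{tab:gaps} divides $[0,669]$ into eight zones and assigns to each
zone a chain of legs, leading from some leg to its primed copy. By the routes
in Table~\ref{tab:legs}, every leg of the chain traverses the whole zone. So
for each $x$ in the zone, the chain gives a sequence of visits to $x$ whose
last term exceeds the first by $p$.

For each step $F \to G$ of a chain, Table~\ref{tab:gaps} lists the increment
$G(x) - F(x)$ at both ends of the zone. None of these values exceeds
$\tau = 20700$. Since $G - F$ is an affine function, it is at most $\tau$
throughout the zone. Lemma~\ref{lem:chain} therefore applies to every
$x \in [0,669]$.
\end{proof}

\begin{table}[tp]
\centering\footnotesize
\setlength{\tabcolsep}{5pt}
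\begin{tabular}{lrrrrrrr}
\toprule
Zone $[0,2]$ & \step{D_1}{C_1} & \step{C_1}{C_2} & \step{C_2}{C_4}
 & \step{C_4}{D_2} & \step{D_2}{D_1'} & & \\
$x=0$ & 20700 & 0 & 20556 & 20700 & 744 & & \\
$x=2$ & 13804 & 192 & 20556 & 13804 & 14344 & & \\
\midrule
Zone $[2,6]$ & \step{B_1}{D_1} & \step{D_1}{C_1} & \step{C_1}{C_2}
 & \step{C_2}{C_4} & \step{C_4}{D_2} & \step{D_2}{B_2} & \step{B_2}{B_1'} \\
$x=2$ & 7276 & 13804 & 192 & 20556 & 13804 & 7066 & 2 \\
$x=6$ & 20688 & 12 & 576 & 20556 & 12 & 20478 & 378 \\
\midrule
Zone $[6,214]$ & \step{B_1}{C_1} & \step{C_1}{C_2} & \step{C_2}{C_4}
 & \step{C_4}{B_2} & \step{B_2}{B_1'} & & \\
$x=6$ & 20700 & 576 & 20556 & 20490 & 378 & & \\
$x=214$ & 940 & 20544 & 20556 & 730 & 19930 & & \\
\midrule
Zone $[214,224]$ & \step{B_1}{C_1} & \step{C_1}{A_2} & \step{A_2}{A_3}
 & \step{A_3}{C_4} & \step{C_4}{B_1'} & & \\
$x=214$ & 940 & 20670 & 0 & 20430 & 20660 & & \\
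$x=224$ & $-10$ & 20700 & 900 & 20460 & 20650 & & \\
\midrule
Zone $[224,439]$ & \step{C_1}{B_1} & \step{B_1}{A_2} & \step{A_2}{A_3}
 & \step{A_3}{B_2} & \step{B_2}{C_4} & \step{C_4}{C_1'} & \\
$x=224$ & 10 & 20690 & 900 & 20240 & 220 & 20640 & \\
$x=439$ & 20435 & 910 & 20250 & 460 & 20645 & 0 & \\
\midrule
Zone $[439,444]$ & \step{A_1}{B_1} & \step{B_1}{A_2} & \step{A_2}{A_3}
 & \step{A_3}{B_2} & \step{B_2}{A_4} & \step{A_4}{A_1'} & \\
$x=439$ & 20633 & 910 & 20250 & 460 & 20447 & 0 & \\
$x=444$ & 20643 & 450 & 20700 & 0 & 20457 & 450 & \\
\midrule
Zone $[444,450]$ & \step{A_1}{B_1} & \step{B_1}{A_2} & \step{A_2}{B_2}
 & \step{B_2}{A_4} & \step{A_4}{A_1'} & & \\
$x=444$ & 20643 & 450 & 20700 & 20457 & 450 & & \\
$x=450$ & 20655 & $-102$ & 20688 & 20469 & 990 & & \\
\midrule
Zone $[450,669]$ & \step{A_1}{A_2} & \step{A_2}{B_2} & \step{B_2}{A_3}
 & \step{A_3}{A_4} & \step{A_4}{A_1'} & & \\
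$x=450$ & 20553 & 20688 & 552 & 19917 & 990 & & \\
$x=669$ & 843 & 20250 & 20700 & 207 & 20700 & & \\
\bottomrule
\end{tabular}
\caption{The chain of legs for each zone, and its increments at the two ends
of the zone. Every increment is at most $\tau = 20700$, and every row adds up
to $p = 62700$.}
\label{tab:gaps}
\end{table}

This determines the team sizes for which the conjecture of Czyzowicz et al.\
is true.

\begin{theorem}\label{thm:threshold}
The partition-based strategy is optimal for all choices of $k$ speeds if and
only if $k \le 3$.
\end{theorem}

\begin{proof}
For $k \le 3$ this is the result (b) of Kawamura and Kobayashi. For $k \ge 4$,
take the four agents of Theorem~\ref{thm:four} and $k-4$ further agents of
arbitrary speeds. As in~\cite{KK}, let each further agent $a_i$ shuttle in an
interval of length $v_i/2$ appended to the fence. The total length still
exceeds $(v_1 + \dots + v_k)/2$.
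\end{proof}

For five agents there is also an example with smaller numbers and a wider
margin: agents of speeds $6$, $6$, $6$, $12$ and $3/2$ can patrol a fence of
length $16$, whereas partitioning gives $63/4$. The roles are those of the
six-agent example in~\cite{KK}. A group of equally fast agents sweeps the
fence, a faster agent fills most of the gaps at the two ends, and a slow agent
fills the rest.

To describe it, multiply all times by $\tau = 12$, so that the speeds become
$1/2$, $1/2$, $1/2$, $1$ and $1/8$. The period is $64$, and each agent's
motion is invariant under $(x,t) \mapsto (16-x, t+32)$.
The first three agents shuttle between $0$ and $16$, and are at $0$ at times
$-12$, $0$ and $12$, respectively. The fourth leaves $0$ at time $24$, turns
at the point $6$, is back at $0$ at time $36$, waits until time $40$, and
reaches $16$ at time $56$. The fifth shuttles between $6$ and $10$, and is at
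$6$ at time $28$.

By symmetry it is enough to consider $x \in [0,8]$. The first three agents
visit $x$ at times
\[
 -12-2x, \quad -2x, \quad 12-2x, \quad -12+2x, \quad 2x, \quad 12+2x,
 \quad 52-2x .
\]
All increments but the last are at most $12$, and so is the last if $x \ge 7$.
For $x \le 7$ we insert the following visits by the other two agents before
the last term.
\begin{center}
\begin{tabular}{lll}
\toprule
Range & Inserted visits & New increments \\
\midrule
$0 \le x \le 4$ & $24+x$, \ $36-x$, \ $40+x$
  & $12-x$, \ $12-2x$, \ $4+2x$, \ $12-3x$ \\
$4 \le x \le 6$ & $24+x$, \ $36-x$ & $12-x$, \ $12-2x$, \ $16-x$ \\
$6 \le x \le 7$ & $8x-20$ & $6x-32$, \ $72-10x$ \\
\bottomrule
\end{tabular}
\end{center}
These increments are at most $12$ as well, so Lemma~\ref{lem:chain} shows that
the fence is patrolled.

\section{The partition-based strategy can be beaten with any two speeds}
\label{sec:speeds}

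We now turn from the number of agents to their speeds. Kawamura and
Kobayashi~\cite{KK} gave a nine-agent counterexample that uses only the speeds
$5$ and $1$, and Dumitrescu, Ghosh and T\'oth~\cite{DGT} extended it to a long
row of identical blocks. The construction below is theirs, with the
parameters chosen to suit an arbitrary ratio of speeds.

\begin{theorem}\label{thm:speeds}
For any $v > u > 0$ there is a team of agents, each of maximum speed $u$ or
$v$, for which the partition-based strategy is not optimal.
\end{theorem}

\begin{proof}
By rescaling lengths we may assume that $u = 1$. Put
\[
 d = \frac{v}{v+1}, \qquad h = 2v + d, \qquad
 p = \frac{2h}{v} = 4 + \frac{2d}{v},
\]
and note that $4 < p < 5$. The fence consists of $m$ consecutive blocks of
length $h$, and the strategy has period $p$. To each end of a block we attach
a number $r$, namely $r = 0$ for the left end and $r = p/2$ for the right end.

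In each block, four agents of speed $v$ shuttle between the two ends, reaching
each end at times $r$, $r+1$, $r+2$ and $r+3$. In addition, an agent of
speed $1$ is stationed at each of the points $0, h, \ldots, mh$. For each
block that has an end at its station, this agent sets out at time $r+p-1$,
goes a distance $d$ into the block, and returns. Such a trip takes time
$2d < 2 < p/2$, and the trips to the left and to the right start half a period
apart, so they do not conflict.

Consider a point of a block at distance $y \le h/2$ from its nearer end. The
fast agents visit it at times
\[
 r - \frac yv, \ \ldots, \ r + 3 - \frac yv, \qquad
 r + \frac yv, \ \ldots, \ r + 3 + \frac yv, \qquad r + p - \frac yv ,
\]
where each of the first two groups has four terms spaced $1$ apart. The
increment between these groups is $2y/v - 3 \le p/2 - 3 < 0$. The last
increment is $1 + 2(d-y)/v$, which is at most $1$ if $y \ge d$. If $y < d$, we
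insert the visit of the slow agent at time $r+p-1+y$ before the last term. The
two new increments are
\[
 \frac{2d}{v} + y \Bigl(1 - \frac1v\Bigr) \le d \Bigl(1 + \frac1v\Bigr) = 1
 \qquad\text{and}\qquad 1 - y - \frac yv \le 1 .
\]
By Lemma~\ref{lem:chain} with $\tau = 1$, the fence is patrolled. Its length
exceeds that of the partition-based strategy by
\[
 mh - \frac{4mv + m + 1}{2}
 = \frac12 \Bigl( m \cdot \frac{v-1}{v+1} - 1 \Bigr),
\]
which is positive as soon as $m > (v+1)/(v-1)$.
\end{proof}

\section{Final remarks}

\paragraph{What is now known.}
Together with the results (a) and (b) of~\cite{KK}, our examples give two
exact answers.
\begin{itemize}
\item If the speeds are unrestricted, the smallest team that can beat the
partition-based strategy has four agents (Theorem~\ref{thm:threshold}).
\item If the size of the team is unrestricted and the speeds are taken from a
given nonempty set, the partition-based strategy is always optimal exactly
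when that set has one element (Theorem~\ref{thm:speeds}).
\end{itemize}

\paragraph{Related work.}
Let $c_k$ be the supremum of $l/(v_1 + \dots + v_k)$ over all teams of $k$
agents and all lengths $l$ that they can patrol. The work that
followed~\cite{KK} has concentrated on large $k$. The bound $c_6 \ge 21/41$
of~\cite{KK} was followed by ratios approaching $25/48$~\cite{DGT} and
$2/3$~\cite{KS}. Haeupler, Kuhn, Martinsson, Petrova and Pfister~\cite{HKMPP}
then proved that $c_k \le 1 - 1/(\sqrt k + 1)$ for all $k$, and that
$c_k \ge 1 - 3.5/\sqrt k$ for large $k$. Their lower bound disproves the
revised conjecture of~\cite{KK} that $\sup_k c_k < 1$. We do not improve these
asymptotic bounds. Our results concern the point at which $c_k$ first rises
above $1/2$:
\[
 c_1 = c_2 = c_3 = \frac12, \qquad c_4 > 0.50008, \qquad
 c_5 \ge \frac{32}{63} .
\]
The device of letting a slow agent fill small gaps left by faster ones, which
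all our examples use, comes from~\cite{KK}.

\paragraph{Open questions.}
The exact values of $c_4$ and $c_5$ are unknown, and we do not claim that our
examples attain them. Also, the team in Theorem~\ref{thm:speeds} grows as the
two speeds approach each other, while the team in Theorem~\ref{thm:four}
contains one very slow agent. Can a bounded number of agents, perhaps even
four, beat the partition-based strategy with speeds whose ratios are all
arbitrarily close to $1$?

\begin{thebibliography}{9}

\bibitem{CGKK}
J.~Czyzowicz, L.~G\k{a}sieniec, A.~Kosowski and E.~Kranakis.
Boundary patrolling by mobile agents with distinct maximal speeds.
In \emph{Proc.\ 19th European Symposium on Algorithms (ESA)},
LNCS 6942, pages 701--712, 2011.

\bibitem{DGT}
A.~Dumitrescu, A.~Ghosh and C.~D. T\'oth.
On fence patrolling by mobile agents.
\emph{Electronic Journal of Combinatorics}, 21(3):P3.4, 2014.
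arXiv:1401.6070.

\bibitem{HKMPP}
B.~Haeupler, F.~Kuhn, A.~Martinsson, K.~Petrova and P.~Pfister.
Optimal strategies for patrolling fences.
In \emph{Proc.\ 46th International Colloquium on Automata, Languages, and
Programming (ICALP)}, LIPIcs 132, pages 144:1--144:13, 2019.
arXiv:1809.06727.

\bibitem{KK}
A.~Kawamura and Y.~Kobayashi.
Fence patrolling by mobile agents with distinct speeds.
\emph{Distributed Computing}, 28(2):147--154, 2015.
Theorem numbers refer to arXiv:1407.8194.

\bibitem{KS}
A.~Kawamura and M.~Soejima.
Simple strategies versus optimal schedules in multi-agent patrolling.
\emph{Theoretical Computer Science}, 839:195--206, 2020.
arXiv:1411.6853.

\end{thebibliography}

\end{document}
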